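\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\p}{\partial}
\newcommand{\tn}{\tilde\nabla}

\begin{document}
\title{Reciprocal $F$-manifolds via deformed flat coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

{\bf Abstract:} Arsie and Lorenzoni proved that the reciprocal transformation generated by a conserved density $A$ keeps the natural connection of a semisimple flat $F$-manifold flat exactly when $e(A)=hA$ for a constant $h$. We give a short proof, in which one application of the Leibniz rule replaces the computation of the Riemann tensor: dividing the flat coordinates of $\nabla+z\,\circ$ by $A$ produces flat coordinates of $\tn+(z-h)\,\circ$. The same set-up gives the compatibility of the equations for $A$, and shows that reciprocal $F$-manifolds can be constructed without semisimplicity.

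\section{Introduction}

Much of Dubrovin's theory of Frobenius manifolds \cite{D} survives when the metric is dropped. Keeping the product alone leads to the $F$-manifolds of Hertling and Manin \cite{HM}. Keeping the flat connection as well leads to the following notion.

\begin{definition}[Manin, \cite{M}]
A flat $F$-manifold $(M,\circ,\nabla,e)$ consists of a manifold $M$, a commutative associative product $X\circ Y=c(X,Y)$ on $TM$ with identity $e$, and a flat torsionless connection $\nabla$, subject to $\nabla e=0$ and
\begin{equation}\label{symc}
(\nabla_Xc)(Y,Z)=(\nabla_Yc)(X,Z).
\end{equation}
\end{definition}

We take $M$ connected and of dimension $n$. The product is \emph{semisimple} if there are \emph{canonical coordinates} $u^1,\dots,u^n$ with $\p_i\circ\p_j=\delta_{ij}\p_i$, and hence $e=\sum_i\p_i$. In that case the torsionless connections with $\nabla e=0$ satisfying \eqref{symc} are the \emph{natural connections} of \cite{LP}, given by
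\begin{equation}\label{natural}
\nabla_{\p_i}\p_j=\Gamma^i_{ij}\,\p_i+\Gamma^j_{ji}\,\p_j\quad(i\ne j),\qquad \nabla e=0.
\end{equation}
(Repeated indices are not summed.) The second condition fixes $\nabla_{\p_j}\p_j$, so the functions $\Gamma^i_{ij}$ determine $\nabla$.\footnote{On $(\p_i,\p_j,\p_k)$ with $i\neq j$, the two sides of \eqref{symc} differ by $\delta_{jk}\nabla_{\p_i}\p_k-\delta_{ik}\nabla_{\p_j}\p_k+\Gamma^i_{jk}\p_i-\Gamma^j_{ik}\p_j$. Thus \eqref{symc} says that $\Gamma^i_{jk}=0$ for distinct indices and $\Gamma^i_{jj}=-\Gamma^i_{ij}$. The latter follows from the former and $\nabla e=0$.}

Such connections arise from semi-Hamiltonian systems $u^i_t=v^i(u)u^i_x$ \cite{T}, for which $\Gamma^i_{ij}=\p_jv^i/(v^j-v^i)$. The \emph{densities of conservation laws} are the solutions of
\begin{equation}\label{density}
\p_i\p_jA=\Gamma^i_{ij}\,\p_iA+\Gamma^j_{ji}\,\p_jA,\qquad i\ne j.
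\end{equation}
A nowhere vanishing density $A$, with current $B$ given by $\p_jB=v^j\p_jA$, generates the \emph{reciprocal transformation} $d\tilde x=A\,dx+B\,dt$, $d\tilde t=dt$. The new velocities $\tilde v^i=Av^i-B$ satisfy $\p_j\tilde v^i=A\,\p_jv^i-(v^j-v^i)\p_jA$. The new natural connection $\tn$ is therefore the one with
\begin{equation}\label{gammatilde}
\tilde\Gamma^i_{ij}=\Gamma^i_{ij}-\p_j\ln|A|,\qquad i\ne j.
\end{equation}

The main theorem of Arsie and Lorenzoni \cite{AL} states that, when $\nabla$ is flat, $\tn$ is flat if and only if $e(A)/A$ is constant. They also show that the resulting system for $A$ is complete and compatible, and they recast the construction as a map between semisimple flat $F$-manifolds. Our purpose is to give a simpler proof of these results, which are Theorems 1, 2 and 3 both in \cite{AL} and below.

The proof in \cite{AL} isolates the components of the Riemann tensor that the semi-Hamiltonian property does not force to vanish, and expands them. A second calculation, with third derivatives of $A$, gives compatibility. The main theorem can be deduced more quickly from a later criterion \cite[Theorem 4.2]{ALmulti} (see also \cite[Lemma 1.11]{ABLR}), by which the natural connection of a semi-Hamiltonian system is flat if and only if it is invariant along $e$. However, the ``if'' part rests on a cyclic curvature identity, which is derived from the semi-Hamiltonian conditions in \cite{LPR}, again component by component. One must also know that \eqref{gammatilde} preserves those conditions, and compatibility remains a separate question.

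We use neither the semi-Hamiltonian conditions nor the cyclic identity. Instead we prove flatness by writing down flat coordinates. For $\tn$ itself these are not evident, but for a generic member of the pencil $\tn+z\,\circ$ they are quotients by $A$ of flat coordinates of the original pencil. Generic members are enough, because the curvature is polynomial in $z$. The only external theorem needed is that a flat torsionless connection has local flat coordinates.

Several ingredients have earlier sources. Division of the solutions of \eqref{density} by a fixed solution is the classical radial transformation of conjugate nets (see \cite[Section 6]{DSM} for its lattice form). It appears in \cite[Section 4]{AL}, together with the shift of the eigenvalues of $e$, where it is used after the main theorem to describe iterated transformations. For Dubrovin's inversion symmetry of Frobenius manifolds, Morrison and Strachan \cite{MS} observed that the deformed flat coordinates get divided by the flat coordinate $t_1$; see also \cite{XZ}. This is the closest precedent of our argument. There $h=0$, and the new structure is known beforehand to be flat. The role of deformed flat coordinates as densities comes from \cite{D} (see \cite{PS} for the case without a metric), and an intrinsic condition on the Hessian of a density is given in \cite[Section 6]{ALcyc}. Our proof of necessity is the easy half of the criterion of \cite{ALmulti}. What we add is the conjugation formula of Lemma \ref{leibniz}, valid for any product, and its use to \emph{prove} flatness.

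Section 2 contains the proofs of the main theorem and of compatibility. In Section 3 we treat the intrinsic statement, with no assumption of semisimplicity, and then the bi-flat case. Section 4 illustrates the method on the $\epsilon$-system.

\section{Preservation of flatness}

Let $A$ be a nowhere vanishing function and put $\omega=dA/A$. The natural connection defined by \eqref{gammatilde} is, as in \cite{AL},
\begin{equation}\label{tilde}
\tn_XY=\nabla_XY-\omega(X)\,Y-\omega(Y)\,X+\omega(e)\,X\circ Y+\omega(X\circ Y)\,e.
\end{equation}
Indeed, the added terms are symmetric, cancel for $Y=e$, and reduce to $-\omega(\p_j)\p_i-\omega(\p_i)\p_j$ for $(X,Y)=(\p_i,\p_j)$, $i\ne j$.

To a function $f$ we attach the symmetric tensor
\begin{equation}\label{P}
Pf(X,Y)=(\nabla df)(X,Y)-(X\circ Y)(e(f)),
\end{equation}
where $(\nabla df)(X,Y)=X(Y(f))-(\nabla_XY)(f)$ is the Hessian. Since $\nabla e=0$, we have $Pf(X,e)=0$. So in canonical coordinates the rows of the matrix of $Pf$ sum to zero, while the vanishing of its off-diagonal entries is equation \eqref{density}. Hence \emph{$f$ is a density if and only if $Pf=0$}.

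We shall also use the deformed connection $\nabla^z_XY=\nabla_XY+z\,X\circ Y$, with $z$ constant. It is torsionless, and its curvature is
\begin{equation}\label{pencil}
R^z(X,Y)Z=R(X,Y)Z+z\big[(\nabla_Xc)(Y,Z)-(\nabla_Yc)(X,Z)\big],
\end{equation}
since the coefficient $X\circ(Y\circ Z)-Y\circ(X\circ Z)$ of $z^2$ is zero. On a flat $F$-manifold every $\nabla^z$ is therefore flat.

Let $\tilde P$ and $\tn^z$ be the same objects built from $\tn$. The next two lemmas require neither flatness nor semisimplicity.

\begin{lemma}\label{leibniz}
For every function $g$ we have $P(Ag)=g\,PA+A\,\tilde Pg$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the value of $P(Ag)-g\,PA-A\,Pg$ on $(X,Y)$ is
\[
X(A)\,Y(g)+Y(A)\,X(g)-e(A)\,(X\circ Y)(g)-(X\circ Y)(A)\,e(g).
\]
By \eqref{tilde} this equals $A\,(\nabla_XY-\tn_XY)(g)=A\,(\tilde Pg-Pg)(X,Y)$.
\end{proof}

\begin{lemma}\label{affine}
On a connected open set, $\nabla^zdf=0$ if and only if $Pf=0$ and $e(f)-zf$ is constant. The same holds for $\tn^z$ and $\tilde P$.
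\end{lemma}

\begin{proof}
By definition,
\[
(\nabla^zdf)(X,Y)=Pf(X,Y)+(X\circ Y)\big(e(f)-zf\big).
\]
This gives the ``if'' part. If the left hand side vanishes, the choice $Y=e$ shows that $e(f)-zf$ is constant, and then $Pf=0$. We used only $\nabla e=0$, and $\tn e=0$ as well.
\end{proof}

We can now prove the main theorem. (For $n=1$ there is nothing to decide, since $\tn=\nabla$.)

\begin{thm}\label{main}
Let $\nabla$ be a flat natural connection, $n\ge2$, and let $A$ be a nowhere vanishing solution of \eqref{density}. Then $\tn$ is flat if and only if $e(A)=hA$ for some constant $h$.
\end{thm}

\begin{proof}
Suppose that $e(A)=hA$, and fix $z\ne0,h$. Near any point choose flat coordinates $f^1,\dots,f^n$ of $\nabla^z$. By Lemma \ref{affine}, $Pf^a=0$ and $e(f^a)-zf^a$ is constant. As $z\ne0$, we can add a constant to each $f^a$ so that $e(f^a)=zf^a$. Put $g^a=f^a/A$. Lemma \ref{leibniz}, with $PA=0$, and the quotient rule give
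\[
\tilde Pg^a=0,\qquad e(g^a)=(z-h)\,g^a.
\]
Thus $\tn^{z-h}dg^a=0$ by Lemma \ref{affine}.

The forms $dg^a$ are pointwise independent. For if a constant combination $g=\sum_a\lambda_ag^a$ has $dg=0$ at a point, then $g=e(g)/(z-h)$ also vanishes there. So does $d(Ag)=\sum_a\lambda_a\,df^a$, and all $\lambda_a$ are zero.

Having a parallel coframe near each point, $\tn^{z-h}$ is flat for every $z\ne0,h$. Its curvature is polynomial in $z$, so it is flat for all $z$. For $z=h$ this is the flatness of $\tn$.

For the converse, note that $[e,\p_i]=0$. Hence every natural connection satisfies $\nabla_e\p_i=\nabla_{\p_i}e=0$, and
\[
R(e,\p_j)\p_i=\nabla_e\nabla_{\p_j}\p_i=\sum_le(\Gamma^l_{ij})\,\p_l.
\]
Let $\nabla$ and $\tn$ both be flat. Given $j$, choose $i\ne j$. Then \eqref{gammatilde} yields
\[
0=e(\Gamma^i_{ij}-\tilde\Gamma^i_{ij})=e(\p_j\ln|A|)=\p_j\big(e(A)/A\big).\qedhere
\]
\end{proof}

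Writing out $\p_i(e(A)/A)=0$, we see that the transformations preserving flatness are generated by the solutions of
\begin{equation}\label{system}
\begin{aligned}
\p_i\p_jA&=\Gamma^i_{ij}\,\p_iA+\Gamma^j_{ji}\,\p_jA,\qquad i\ne j,\\
\p_i^2A&=-\sum_{l\ne i}\p_l\p_iA+\frac{\p_iA}{A}\sum_l\p_lA.
\end{aligned}
\end{equation}
This system is complete: substituting the first line in the second expresses every second derivative in terms of $u$, $A$ and $dA$.

\begin{thm}\label{compatible}
If $\nabla$ is flat, system \eqref{system} is compatible. More precisely, given $m\in M$, $a\ne0$ and $\xi\in T^*_mM$, it has exactly one germ of solution with $A(m)=a$ and $dA(m)=\xi$.
\end{thm}

\begin{proof}
The system says that $PA=0$ and $e(A)=hA$ for some constant $h$. The data force $h=\xi(e)/a$, and with this value $e(A)-hA$ vanishes at $m$. By Lemma \ref{affine}, a germ with these data is thus a solution if and only if $\nabla^hdA=0$, that is, if and only if it is an affine function of the flat coordinates of $\nabla^h$. Exactly one affine function has the given value and differential at $m$.

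The cross-differentiation conditions are relations among $u$, $A$ and $dA$ that hold on every solution. Since $(m,a,\xi)$ is arbitrary, they hold identically.
\end{proof}

\section{Intrinsic formulation and bi-flat structures}

Formulas \eqref{tilde} and \eqref{P} make sense on any flat $F$-manifold, and the construction of the functions $g^a$ made no use of canonical coordinates. This gives the following theorem, proved in \cite{AL} for semisimple products.

\begin{thm}\label{intrinsic}
Let $(M,\circ,\nabla,e)$ be a flat $F$-manifold, semisimple or not, and let $A$ be a nowhere vanishing function with
\begin{equation}\label{geometric}
(\nabla dA)(X,Y)=\frac{e(A)}{A}\,dA(X\circ Y).
\end{equation}
Then $(M,\circ,\tn,e)$, with $\tn$ given by \eqref{tilde}, is a flat $F$-manifold.
\end{thm}

\begin{proof}
For $Y=e$, equation \eqref{geometric} says that $h=e(A)/A$ is constant. The equation then reads $\nabla^hdA=0$, so $PA=0$ by Lemma \ref{affine}. The connection $\tn$ is torsionless with $\tn e=0$, and the first part of the proof of Theorem \ref{main} shows that $\tn^z$ is flat for every $z$. By \eqref{pencil}, applied to $\tn$, this means that $\tn$ is flat and satisfies \eqref{symc}.
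\end{proof}

Conversely, $PA=0$ and $e(A)=hA$ imply \eqref{geometric}. So the proof of Theorem \ref{compatible} also gives the compatibility of \eqref{geometric} on any flat $F$-manifold.

\begin{remark}
The necessity of $e(A)=hA$ does require an assumption on the product. Take $\mathbb R^2$ with coordinates $t^1,t^2$, the trivial connection, $e=\p_1$ and $\p_2\circ\p_2=0$. Every nowhere vanishing $A=A(t^1)$ has $PA=0$ and $\tn=\nabla$.
\end{remark}

We turn to the semisimple \emph{bi-flat} $F$-manifolds of \cite{ALbi}, with $n\geq 2$. On a domain where no $u^i$ vanishes, put $E=\sum_iu^i\p_i$ and $X*Y=E^{-1}\circ X\circ Y$. A bi-flat structure is a pair of flat $F$-manifold structures $(\circ,\nabla^{(1)},e)$ and $(*,\nabla^{(2)},E)$ such that
\begin{equation}\label{equiv}
\nabla^{(1)}_{\p_i}\p_j=\nabla^{(2)}_{\p_i}\p_j,\qquad i\ne j.
\end{equation}
Let $\tn^{(1)}$ and $\tn^{(2)}$ be obtained from \eqref{tilde} using $(\circ,e)$ and $(*,E)$ respectively. The bi-flat result of \cite{AL} now follows at once.

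\begin{corollary}
Let $A$ be a nowhere vanishing density. Then $\tn^{(1)}$ and $\tn^{(2)}$ define a bi-flat structure if and only if $e(A)=0$ and $E(A)=kA$ for a constant $k$. These densities are exactly the nowhere vanishing homogeneous functions with $\nabla^{(1)}dA=0$ and $e(A)=0$.
\end{corollary}

\begin{proof}
The product $*$ is semisimple, with canonical coordinates $\ln|u^i|$. By \eqref{equiv} the two Hessians of a function have the same off-diagonal entries, so the two structures have the same densities. Condition \eqref{equiv} is preserved by \eqref{tilde}, since $\p_i\circ\p_j=\p_i*\p_j=0$ for $i\neq j$. By Theorem \ref{main}, both new connections are flat if and only if $e(A)=hA$ and $E(A)=kA$ with $h,k$ constant. In that case $[e,E]=e$ gives $hA=[e,E](A)=0$. The last assertion is Lemma \ref{affine} with $z=0$.
\end{proof}

\section{An example: the $\epsilon$-system}

The $\epsilon$-system has $\Gamma^i_{ij}=\epsilon/(u^i-u^j)$, and its natural connection is flat \cite{LP}. For $\epsilon=1$, equation \eqref{density} is the Euler--Poisson--Darboux system
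\[
(u^i-u^j)\,\p_i\p_jf=\p_if-\p_jf,
\]
which has the classical solution $\prod_k(\lambda-u^k)^{-1}$ for every $\lambda$. Multiplying by $\exp(z\lambda)$ and taking residues in $\lambda$ gives the densities
\[
f^a_z=\frac{\exp(zu^a)}{\prod_{k\ne a}(u^a-u^k)},\qquad e(f^a_z)=zf^a_z,\qquad a=1,\dots,n.
\]
For $z\ne0$ the functions $1,f^1_z,\dots,f^n_z$ are linearly independent, so by Lemma \ref{affine} they form a basis of the affine functions of $\nabla^z$. The densities with $e(A)=hA$, $h\ne0$, are therefore exactly
\[
A=\sum_{a=1}^nc_af^a_h,\qquad c_1,\dots,c_n\ \text{constant}.
\]
For $n=2,3$ these are the families computed in \cite[Sections 7.1 and 8.1]{AL}. Wherever $A\neq0$, the quotients $f^a_z/A$ with $z\ne0,h$ are flat coordinates of the deformed connection $\tn^{z-h}$ of the reciprocal $F$-manifold.

\end{document}
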